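# Graded and differential graded Lie groups from one linear equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jubin, Kotov, Poncin and Salnikov proved that ℕ-graded Lie groups are equivalent to graded Harish-Chandra pairs, and likewise in the presence of a differential. We give a short, self-contained proof of both equivalences. The group law, the adjoint action and the homological vector field all come from the linear equation $Ey=[x,y]$, where $E$ is the Euler vector field. This equation is solved by a one-line recursion. We use no enveloping algebra, Hopf algebra, Poincaré–Birkhoff–Witt theorem or Baker–Campbell–Hausdorff formula.

## 1. Introduction

### 1.1 The theorem

Fix a sign $\sigma=\pm1$. Graded vector spaces are real and have finite-dimensional homogeneous components, and the Koszul sign rule is in force. Unless called ℤ-graded, a graded Lie algebra lives in degrees $0,\sigma,2\sigma,\dots$. An element of degree $\sigma j$ has *weight* $j$.

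A *graded manifold* $S$ is a manifold $S_0$, its *body*, with a sheaf of graded-commutative algebras. Locally this sheaf is freely generated over $C^\infty$ by coordinates of degrees $-\sigma,-2\sigma,\dots$, finitely many in each degree. A function of degree $-\sigma j$ has *weight* $j$. Morphisms preserve degrees. Only homogeneous functions will occur, so it does not matter whether one uses polynomials or formal series.

A *graded Lie group* is a group object $G$ in graded manifolds. A vector field $X$ on $G$ is *multiplicative* if multiplication $G\times G\to G$ relates $(X,X)$ to $X$. A *dg Lie group* is a graded Lie group with a multiplicative vector field $Q$ of degree 1 such that $[Q,Q]=0$. Morphisms of dg Lie groups are homomorphisms relating these fields.

A *Harish-Chandra pair*, or *pair*, consists of a Lie group $G_0$, a graded Lie algebra $\mathfrak g$ with $\mathfrak g_0=\operatorname{Lie}G_0$, and a smooth action $\alpha$ of $G_0$ on $\mathfrak g$ by automorphisms. The action extends the adjoint action on $\mathfrak g_0$, and its derivative is $\operatorname{ad}$. A morphism of pairs consists of homomorphisms $f:G_0\to G_0'$ and $\phi:\mathfrak g\to\mathfrak g'$ with $\phi|_{\mathfrak g_0}=T_ef$ and $\phi\alpha_a=\alpha'_{f(a)}\phi$.

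A *dg pair* has in addition a square-zero derivation $\partial$ of $\mathfrak g$ of degree 1 and a smooth map $\lambda:G_0\to\mathfrak g_1$ such that

- (D1) $\lambda(ab)=\lambda(a)+\alpha_a\lambda(b)$;
- (D2) $\alpha_a\partial\alpha_a^{-1}=\partial+\operatorname{ad}\lambda(a)$;
- (D3) $T_e\lambda=-\partial|_{\mathfrak g_0}$;
- (D4) $\partial\lambda(a)+\frac12[\lambda(a),\lambda(a)]=0$.

Morphisms of dg pairs also satisfy $\phi\partial=\partial'\phi$ and $\phi\lambda=\lambda'f$.

To interpret the axioms, form the ℤ-graded Lie algebra
$$\tilde{\mathfrak g}=\mathfrak g\oplus\mathbb R\delta,\qquad |\delta|=1,\qquad[\delta,v]=\partial v,\qquad[\delta,\delta]=0 .$$
The axioms say exactly that $\alpha_a\delta=\delta+\lambda(a)$ extends $\alpha$ to an action on $\tilde{\mathfrak g}$ (D1), by automorphisms (D2, D4), with derivative $\operatorname{ad}$ (D3). This is the "extended Harish-Chandra pair" of [JKPS]. Their Definition 5.7 displays only (D1) and (D2). Section 6 shows that the other two axioms are necessary.

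**Theorem A** ([JKPS, Theorem 5.6]). *The functor $\operatorname{HC}:G\mapsto(G_0,\operatorname{Lie}G,\operatorname{Ad})$ is an equivalence from graded Lie groups to pairs.*

**Theorem B** ([JKPS, Theorem 5.11]). *With $\partial=[Q,\cdot\,]$ and $\lambda(a)=Q_aa^{-1}$, it induces an equivalence from dg Lie groups to dg pairs.*

We prove these for both signs $\sigma$, allowing infinitely many nonzero degrees, and with no connectedness assumption on $G_0$.

### 1.2 Previous proofs

For Lie supergroups the equivalence is due to Kostant [Kos], with an explicit construction by Koszul [Kz]. Vishnyakova [V] gave a proof that covers the complex case, and Gavarini [Ga] gave one by functors of points.

The proof in [JKPS] takes $\operatorname{Hom}_{U(\mathfrak g_0)}(U(\mathfrak g),C^\infty_{G_0})$ as structure sheaf. It uses the graded Poincaré–Birkhoff–Witt (PBW) theorem and topological Hopf algebras, and refers to [V] for the comparison of objects and morphisms. It then treats inner and outer differentials in turn, using the van Est isomorphism for the latter.

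The later integrations of ℤ-graded and bi-graded Lie algebras [KS, KSS] also rest on enveloping algebras and PBW. The recent analogue for formal Lie groups [CSW] uses the classical equivalence between Lie algebras and formal group laws.

One can also approach Theorem A by splitting off $G_0$ and applying the Milnor–Moore theorem [MM] or the Baker–Campbell–Hausdorff formula to the remaining factor. This moves the work into those results and still leaves Theorem B.

### 1.3 What is new

The contribution is the proof. It uses none of the results just named. Its only inputs are calculus in graded coordinates and Yoneda's lemma. It has three steps.

1. Solving $Ey=[x,y]$ gives operators $\rho(a,x)$. The group of a pair is $(a,x)(b,y)=(ab,\,x+\rho(a,x)y)$. Associativity follows from uniqueness of solutions.
2. Every graded Lie group has this form in the coordinates $x=E_g\,g^{-1}$.
3. The homological vector field is $Q_g=(\rho(g)\delta-\delta)\,g$, whether or not $\partial$ is inner.

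The argument uses the one-sidedness of the grading, and we make no claim about ℤ- or ℤ/2-graded groups.

Several ingredients have precedents.

- The product in step 1 is a graded counterpart of the product of paths in Duistermaat and Kolk's proof of Lie's third theorem [DK, §1.14]. Here no quotient is needed. It is also related to Scheuneman's affine actions of nilpotent groups [S].
- The map in step 2 is a geometric form of the Dynkin operator. Its bijectivity on characters of connected graded commutative Hopf algebras is [EGP, Theorem 4.1].
- Multiplicative Euler fields appear in [KS, GG].
- The correspondence between multiplicative fields and cocycles is classical.
- Adjoining $\delta$ is a standard device, whose use here [JKPS] credit to Laurent-Gengoux.

## 2. Notation

**Points.** An *$S$-point* of $M$ is a morphism $S\to M$, and $M(S)$ is the set of them. By Yoneda's lemma, a formula for $S$-points that is natural in $S$ defines a morphism. Functions of weight 0 are smooth functions on the body. Hence there are natural maps $M_0\to M\xrightarrow{\pi}M_0$, compatible with products, and an $S$-point of $M_0$ is a smooth map $S_0\to M_0$.

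The *Euler field* $E=E_S$ multiplies functions of weight $j$ by $j$. It vanishes on the body, every morphism relates the Euler fields, and $E_{S\times M}=E_S+E_M$.

**Vector-valued functions.** Let $\mathfrak h$ be a ℤ-graded Lie algebra. An *$\mathfrak h$-valued function of degree $d$* on $S$ is a formal sum
$$y=\sum_{j\ge0}y^{(j)},\qquad y^{(j)}\in\{\text{functions of weight }j\}\otimes\mathfrak h_{d+\sigma j}.$$
We also write $y=\sum y^iu_i$ in a homogeneous basis of $\mathfrak h$. The *initial term* $y^{(0)}:S_0\to\mathfrak h_d$ is the restriction of $y$ to the body.

These functions form a ℤ-graded Lie algebra $\mathcal F(S,\mathfrak h)$ over the functions on $S$, with derivation $Ey=\sum jy^{(j)}$. All sums below are finite in each weight. For a tangent vector $v$ at a point of $S_0$, put $d_vy=\sum v(y^i)u_i\in\mathfrak h$.

**Tangent vectors on a group.** A tangent vector at $g\in G(S)$ is a homogeneous derivation along $g^*$. A vector field $X$ on $G$ has the value $X_g=g^*\circ X$. As for ordinary groups, we write the tangent map of multiplication at $(g,h)$ as $(\xi,\eta)\mapsto\xi h+g\eta$. By the chain rule these translations obey the associative laws. Thus $X$ is multiplicative exactly when
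$$X_{gh}=X_g\,h+g\,X_h .\tag{1}$$
Putting $g=h=e$, and then $h=g^{-1}$, shows that such an $X$ vanishes at $e$ and is preserved by inversion. So dg Lie groups are the group objects in dg manifolds, as in [JKPS].

Let $\mathfrak g=T_eG$. The tangent vectors at the unit of $G(S)$ form $\mathcal F(S,\mathfrak g)$. We identify $y\in\mathcal F(S,\mathfrak g)$ with the left-invariant field $h\mapsto hy$ on $S\times G$. The bracket is the commutator of these fields.

For $g\in G(S)$, let $R_g$ be the automorphism $(s,h)\mapsto(s,hg(s))$ of $S\times G$. Then
$$g\cdot Z=R_g^*\circ Z\circ(R_g^*)^{-1}$$
is an action of $G(S)$ on vector fields on $S\times G$, and it preserves brackets. If $Z$ is tangent to the factor $G$, then
$$(g\cdot Z)_h=Z_{hg}\,g^{-1}.\tag{2}$$
In particular $g\cdot y=gyg^{-1}=\operatorname{Ad}_gy$ for $y\in\mathcal F(S,\mathfrak g)$.

The maps $G_0\to G\to G_0$ are homomorphisms. The derivative of $a\mapsto R_a^*$ at $e$ along $v\in\mathfrak g_0$ is the field $v$, so the derivative of $\alpha=\operatorname{Ad}|_{G_0}$ is $\operatorname{ad}$. Hence $\operatorname{HC}(G)$ is a pair, and it depends functorially on $G$.

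## 3. From pairs to groups

**Lemma 1.** *Let $x\in\mathcal F(S,\mathfrak h)$ have degree 0 and $x^{(0)}=0$. The equation*
$$Ey=[x,y]\tag{$*$}$$
*has exactly one solution of degree $d$ with any given initial term $S_0\to\mathfrak h_d$. The bracket of two solutions is a solution.*

*Proof.* The equation says that $ny^{(n)}=\sum_{j=1}^n[x^{(j)},y^{(n-j)}]$ for all $n\ge1$. The last assertion holds because $E-\operatorname{ad}x$ is a derivation. ∎

Fix a pair $P=(G_0,\mathfrak g,\alpha)$. Let $N$ be the graded manifold with one-point body whose coordinates are dual to a homogeneous basis of $\bigoplus_{d\ne0}\mathfrak g_d$. Thus
$$N(S)=\{x\in\mathcal F(S,\mathfrak g):\ |x|=0,\ x^{(0)}=0\}.$$
Put $\Gamma(P)=G_0\times N$. In this section $\mathfrak h$ stands for $\mathfrak g$ or, when $P$ is a dg pair, for $\tilde{\mathfrak g}$.

For an $S$-point $g=(a,x)$ of $\Gamma(P)$ and homogeneous $u\in\mathfrak h$, define
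$$\rho(g)u=\text{the solution of }(*)\text{ with initial term }\alpha_au .$$
Extend $\rho(g)$ to $\mathcal F(S,\mathfrak h)$ by $\rho(g)\sum y^iu_i=\sum y^i\rho(g)u_i$. The Leibniz rule gives
$$E(\rho(g)y)=[x,\rho(g)y]+\rho(g)Ey .\tag{3}$$

The operator $\rho(g)$ preserves brackets, because $\rho(g)[u,u']$ and $[\rho(g)u,\rho(g)u']$ solve $(*)$ with the same initial term. It is bijective, because $(\rho(g)y)^{(n)}$ equals $\alpha_ay^{(n)}$ plus terms involving only the $y^{(j)}$ with $j<n$. By uniqueness, the operator for $\tilde{\mathfrak g}$ restricts to the one for $\mathfrak g$. In particular $\rho(g)$ maps $N(S)$ bijectively to itself.

**Proposition 2.** *The product*
$$(a,x)(b,y)=\bigl(ab,\ x+\rho(a,x)y\bigr)\tag{4}$$
*makes $\Gamma(P)$ a graded Lie group, functorially in $P$. Moreover $\rho(gh)=\rho(g)\rho(h)$.*

*Proof.* Let $g=(a,x)$, $h=(b,y)$ and $z=\rho(g)\rho(h)u$. By (3),
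$$Ez=[x,z]+\rho(g)[y,\rho(h)u]=[x+\rho(g)y,\ z].$$
The initial term of $z$ is $\alpha_{ab}u$, so $z=\rho(gh)u$.

Consequently both bracketings of $g\,h\,(b',y')$ equal
$$\bigl(abb',\ x+\rho(g)y+\rho(g)\rho(h)y'\bigr).$$
The point $(e,0)$ is a unit, and every $g$ has the right inverse $(a^{-1},-\rho(g)^{-1}x)$. So the $S$-points form a group, naturally in $S$.

For a morphism of pairs $(f,\phi)$, uniqueness in Lemma 1 gives
$$\phi\,\rho(a,x)u=\rho'(fa,\phi x)\,\phi u .\tag{5}$$
Hence $(a,x)\mapsto(fa,\phi x)$ is a homomorphism. ∎

For a morphism of dg pairs, (5) also holds on $\tilde{\mathfrak g}$ for the same reason, with $\phi\delta=\delta'$.

We now regard $x$ and $\rho u$ as functions on $\Gamma(P)$. For $v\in\mathfrak g$ of weight $k$, define $\hat v\in T_e\Gamma(P)=\mathfrak g_0\oplus\bigoplus_{d\neq0}\mathfrak g_d$ by
$$\hat v=(v,0)\quad(k=0),\qquad\hat v=(0,kv)\quad(k>0).$$
In both cases $d_{\hat v}x=kv$.

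**Proposition 3.** *The map $v\mapsto\hat v$, together with the identity of $G_0$, is a natural isomorphism $P\cong\operatorname{HC}(\Gamma(P))$. Moreover*
$$d_{\hat v}(\rho u)=[v,u]\qquad(v\in\mathfrak g,\ u\in\mathfrak h).\tag{6}$$

*Proof.* For $k=0$, formula (6) says that $\alpha$ has derivative $\operatorname{ad}$. For $k>0$, apply $d_{\hat v}$ to $E(\rho u)=[x,\rho u]$. The vector $\hat v$ sees only terms of weight $k$, and at $e$ we have $x=0$ and $\rho u=u$. We obtain $k\,d_{\hat v}(\rho u)=[kv,u]$, which is (6).

The map $v\mapsto\hat v$ is a natural linear isomorphism. It is $G_0$-equivariant because $(a,0)(b,y)(a,0)^{-1}=(aba^{-1},\alpha_ay)$.

It remains to compare brackets. Let $v,w$ have weights $k,l$. Differentiating (4) in the second factor shows that the left-invariant field of $\hat w$ sends the function $x$ to $l\,\rho w$. By (6),
$$d_{[\hat v,\hat w]}x=l[v,w]-(-1)^{kl}k[w,v]=(k+l)[v,w].$$
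If $k+l>0$, this says that $[\hat v,\hat w]=\widehat{[v,w]}$. If $k=l=0$, the same equality holds because $G_0$ is a subgroup. ∎

## 4. From groups to pairs

Let $G$ be a graded Lie group. For a homogeneous vector field $X$ on $G$, put
$$\bar X(g)=X_g\,g^{-1}.$$
This is a bijection from vector fields to $\mathfrak g$-valued functions on $G$ of the same degree, with inverse $X_g=\bar X(g)g$. A homomorphism $F:G\to G'$ with tangent map $\phi$ at $e$ relates $X$ to $X'$ exactly when
$$\bar X'(Fg)=\phi\,\bar X(g).\tag{7}$$

**Lemma 4.** *The field $X$ is multiplicative if and only if*
$$\bar X(gh)=\bar X(g)+\operatorname{Ad}_g\bar X(h).\tag{8}$$
*In that case $[X,\mathfrak g]\subset\mathfrak g$, and for $g\in G(S)$ and $v\in\mathfrak g$,*
$$g\cdot X=X+\bar X(g),\qquad d_v\bar X=[v,X].\tag{9}$$

*Proof.* Multiplying (1) on the right by $(gh)^{-1}$ turns it into (8).

Let $X$ be multiplicative. A field $Y$ is left-invariant exactly when multiplication relates $(0,Y)$ to $Y$. Since $[(X,X),(0,v)]=(0,[X,v])$, the field $[X,v]$ is left-invariant.

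By (2) and (1), we have $(g\cdot X)_h=X_h+h\bar X(g)$. This is the first formula in (9).

Finally, $X=\sum\bar X^iu_i^R$, where $u_i^R$ is the right-invariant field of the basis vector $u_i$. All the $\bar X^i$ vanish at $e$, so $[v,X]_e=\sum v(\bar X^i)u_i=d_v\bar X$. ∎

The Euler field $E_G$ is multiplicative, since multiplication is a morphism. Put $c=\bar E_G$. This function has degree 0 and vanishes on the body, so it is a morphism $c:G\to N$.

**Lemma 5.** *For every homogeneous vector field $Z$ on $G$ and every $g\in G(S)$,*
$$[E_S,\ g\cdot Z]=[c(g),\ g\cdot Z].$$

*Proof.* The automorphism $R_g$ preserves the Euler field $E_S+E_G$. By (9), $g\cdot E_G=E_G+c(g)$. Hence $g\cdot E_S=E_S-c(g)$. Now apply $g$ to the identity $[E_S,Z]=0$. ∎

**Proof of Theorem A.** By Proposition 3, it suffices to show that
$$\Phi=(\pi,c):G\longrightarrow\Gamma(\operatorname{HC}(G))$$
is a natural isomorphism. Naturality follows from (7) for the Euler fields.

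*$\Phi$ is a homomorphism.* For $y\in\mathcal F(S,\mathfrak g)$ we have $[E_S,y]=Ey$. So Lemma 5, with $Z=v\in\mathfrak g$, says that $\operatorname{Ad}_gv$ solves $(*)$ for $x=c(g)$. Its initial term is $\alpha_{\pi(g)}v$. Therefore
$$\operatorname{Ad}_g=\rho(\Phi g)\quad\text{on }\mathcal F(S,\mathfrak g).\tag{10}$$
Now (8) for $c$ says exactly that $\Phi$ carries the product of $G$ to (4).

*$\Phi$ is invertible.* It is the identity on bodies. If $v\in\mathfrak g$ has weight $k$, then the field $v$ lowers weights of functions by $k$, so (9) gives $d_vc=[v,E_G]=kv$. Thus $T_e\Phi$ is the isomorphism $v\mapsto\hat v$. By translation, the tangent map is invertible at every point of $G_0$.

Take a chart of $G$, and let $z_j$ be the list of its coordinates of weight $j\geq1$. The coordinates of weight $j$ on $N$ pull back to
$$M_jz_j+p_j(z_1,\dots,z_{j-1}).$$
Here $p_j$ is polynomial with smooth coefficients, and $M_j$ is a matrix of smooth functions on the body. The matrix $M_j$ represents the tangent map in weight $j$, so it is invertible. This triangular substitution is therefore invertible, by induction on $j$. Hence $\Phi$ is an isomorphism. ∎

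## 5. The differential

**Proof of Theorem B.** Identify each graded Lie group $G$ with $\Gamma(\operatorname{HC}(G))$ through $\Phi$. This identifies $v$ with $\hat v$. By Theorem A, it is enough to show two things: dg structures on $G$ correspond bijectively to dg structures on $\operatorname{HC}(G)$, and this correspondence respects morphisms.

*Step 1: $Q$ gives a dg pair.* By Lemma 4, $\partial=[Q,\cdot\,]$ preserves $\mathfrak g$. By the Jacobi identity it is a derivation of square zero. Let $\lambda=\bar Q|_{G_0}$. Then (8) gives (D1), and the second formula in (9) gives (D3). The first formula in (9) reads $a\cdot Q=Q+\lambda(a)$ for $a\in G_0$. Applying $a$ to $[Q,v]=\partial v$ and to $[Q,Q]=0$ gives (D2) and (D4).

*Step 2: the dg pair determines $Q$.* Let $g=(a,x)$. Lemma 5 with $Z=Q$, together with (9), gives
$$E\,\bar Q(g)=[x,\ Q+\bar Q(g)].$$
The elements $Q$ and $\delta$ have the same brackets with $\mathfrak g$. So $\delta+\bar Q(g)$ solves $(*)$ in $\mathcal F(S,\tilde{\mathfrak g})$, with initial term $\delta+\lambda(a)=\alpha_a\delta$. Hence
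$$\bar Q(g)=\rho(g)\delta-\delta.\tag{11}$$

*Step 3: every dg structure $(\partial,\lambda)$ on the pair comes from some $Q$.* Put $q(g)=\rho(g)\delta-\delta$. This function has degree 1 and initial term $\lambda$. It takes values in $\mathfrak g$, by the recursion in Lemma 1, because $\mathfrak g$ is an ideal of $\tilde{\mathfrak g}$. Define $Q$ by $\bar Q=q$. Proposition 2 and (10) give
$$q(gh)=\rho(g)\bigl(\delta+q(h)\bigr)-\delta=q(g)+\operatorname{Ad}_gq(h),$$
so $Q$ is multiplicative. By (9) and (6), $[v,Q]=d_vq=[v,\delta]$ for $v\in\mathfrak g$. Thus $[Q,\cdot\,]=\partial$.

It remains to show that $Y=[Q,Q]$ vanishes. Since $g\cdot Q=Q+q(g)$,
$$g\cdot Y-Y=2[\delta,q(g)]+[q(g),q(g)]=[\rho(g)\delta,\rho(g)\delta]=\rho(g)[\delta,\delta]=0 .$$
By (2) with $h=e$, this gives $Y_g=Y_e\,g$. But $Y_e=2Q_e\circ Q=0$, so $Y=0$.

*Step 4: morphisms.* Let $(G,Q)$ and $(G',Q')$ be dg Lie groups, and let $F:G\to G'$ be a homomorphism with $\operatorname{HC}(F)=(f,\phi)$.

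Suppose $F$ relates $Q$ to $Q'$. Restricting (7) to the body gives $\lambda'f=\phi\lambda$. Differentiating (7) at $e$ and using (9) gives $\partial'\phi=\phi\partial$.

Conversely, suppose these two identities hold. Then (5) holds for $u=\delta$. By (11), $\bar Q'(Fg)=\phi\bar Q(g)$, so $F$ relates $Q$ to $Q'$. ∎

The integration statement of [JKPS] now follows from Lie's theorems for ordinary Lie groups.

**Corollary.** *Graded Lie algebras are equivalent to graded Lie groups with connected, simply connected body. The same holds with differentials.*

*Proof.* Given a dg Lie algebra $\mathfrak g$, let $G_0$ be the connected, simply connected group of $\mathfrak g_0$. The adjoint action of $\mathfrak g_0$ on each homogeneous component of $\tilde{\mathfrak g}$ integrates uniquely to $G_0$. Since $G_0$ is connected, the resulting action preserves the bracket and the ideal $\mathfrak g$, and it is trivial on $\tilde{\mathfrak g}/\mathfrak g$. So $(G_0,\mathfrak g,\partial)$ is a dg pair in exactly one way.

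A morphism of dg Lie algebras integrates uniquely in degree 0, and it is then equivariant by connectedness. Now apply Theorem B. Without differentials, use $\mathfrak g$ in place of $\tilde{\mathfrak g}$ and apply Theorem A. ∎

## 6. A note on the definition of a dg pair

Definition 5.7 of [JKPS] asks that some $\lambda$ satisfying (D1) and (D2) exist. Their proof of Theorem 5.11 treats $\lambda$ as part of the data. Condition (D3) is imposed in the proof of their Lemma 5.10, and their Lemma 5.12 identifies $\lambda$ with an extension of $\alpha$ to $\tilde{\mathfrak g}$. We have followed this last description.

For $\sigma=-1$ there is no difference, since $\mathfrak g_1=0$. For $\sigma=1$, Step 1 shows that every dg Lie group satisfies all four axioms, so no dg Lie group is excluded. The following examples show that differentiation would not be an equivalence if (D3) or (D4) were dropped, or if $\lambda$ were forgotten. In each, the bracket is zero and the action is trivial.

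- **(D3) is needed.** Let $G_0=\mathbb R/\mathbb Z$ and $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, with $\partial:\mathfrak g_0\to\mathfrak g_1$ an isomorphism. Then (D1) forces $\lambda=0$, which satisfies every axiom except (D3).
- **(D4) is needed.** Let $G_0=\mathbb Z$, and let $\mathfrak g$ have basis $u,\partial u$ with $|u|=1$. Then $\lambda(n)=nu$ satisfies every axiom except (D4).
- **$\lambda$ must be part of the data.** Let $G_0=\mathbb Z$ and $\mathfrak g=\mathbb Ru$, with $|u|=1$ and $\partial=0$. The choices $\lambda=0$ and $\lambda(n)=nu$ give $Q=0$ and $Q\ne0$ respectively, and hence non-isomorphic dg Lie groups.
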